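\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\mbf}{\boldsymbol}
\newcommand{\e}{\varepsilon}
\newcommand{\Np}{\mathcal{N}_p}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Multiplicative Functions as Fourier Multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $f:\mb N\to\mb C$ be a multiplicative function whose size at the primes does not tend to zero on average. For every $0<p\le\infty$ with $p\ne2$ we determine when the map $\sum a_nz^n\mapsto\sum f(n)a_nz^n$ is bounded on the Hardy space $H^p$. For $1<p<\infty$ this happens if, and only if,
$$\sum_{\ell\text{ prime}}\ \sup_{k\ge1}|f(\ell^k)-\chi(\ell^k)\ell^{ikt}|<\infty$$
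for some Dirichlet character $\chi$ and some real $t$. The operator norm is then exactly a product of local norms, one for each place of $\mb Q$.

As applications, we compute the norms of multiplicative changes of sign, decide which multiplicatively defined sets of frequencies span complemented subspaces of $L^p$, and describe the measures with such Fourier coefficients.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Main Theorems}
Write $\mb T:=\mb R/\mb Z$ and $e(\theta):=e^{2\pi i\theta}$. An \emph{analytic polynomial} is a finite sum $P(\theta)=\sum_{n\ge1}a_ne(n\theta)$. For a sequence $m:\mb N\to\mb C$ and $0<p\le\infty$, put
$$T_mP(\theta):=\sum_{n\ge1}m(n)a_ne(n\theta),\qquad \Np(m):=\sup_{P\neq0}\frac{\|T_mP\|_p}{\|P\|_p}.$$
We call $m$ a \emph{multiplier of $H^p$} if $\Np(m)<\infty$. For $1<p<\infty$ this is equivalent, by the theorem of M.~Riesz, to the extension of $m$ by zero being a Fourier multiplier of $L^p(\mb T)$. Clearly $\sup_n|m(n)|\le\Np(m)$ and $\Np(mm')\le\Np(m)\Np(m')$. The letter $\ell$ always denotes a prime, and $v_\ell$ is the $\ell$-adic valuation.

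The multipliers of $H^2$ are the bounded sequences, and those of $H^\infty$ are the Fourier coefficients of finite measures. For the other exponents, describing the multipliers is an old open problem (see \cite{Du} for background). In this paper we solve it for all multiplicative functions $f$ that are \emph{non-degenerate}, by which we mean that
$$\limsup_{x\to\infty}\frac1{\pi(x)}\sum_{\ell\le x}|f(\ell)|>0.$$
This class contains every multiplicative function of modulus one, and also the M\"obius function, $\varphi(n)/n$, and the indicator function of the sums of two squares.

The earlier results closest to ours concern endpoint cases. Klemes \cite{Kle} described the $\{0,1\}$-valued multipliers of $H^1$, and de Bruijn \cite{dB} described the multiplicative functions that are almost periodic in the sense of Bohr. Recently, Pandey and Radziwi\l\l\ \cite{PR} showed that a multiplicative function with $|f|\le1$ for which $\sum_{n\le x}f(n)e(n\theta)$ has small $L^1$ norm must resemble a character at the large primes. Bazin and Klurman \cite{BK} obtained precise structure for completely multiplicative $f$ from $L^1$ bounds holding at all scales. These two papers test $T_f$ on Dirichlet kernels, and they overlap with the case $p=1$ below. For $p>1$ that test does not suffice (see Remark \ref{EXAMPLES}), and we know of no earlier treatment of the question.

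Our answer is simplest for completely multiplicative functions.

\begin{cor}\label{COMPLETE}
Let $1<p<\infty$, $p\ne2$. A non-degenerate completely multiplicative function $f$ is a multiplier of $H^p$ if, and only if, $|f|\le1$ and there are a Dirichlet character $\chi$ and $t\in\mb R$ such that $f(\ell)=\chi(\ell)\ell^{it}$ for all but finitely many $\ell$.
\end{cor}

The full classification is as follows. Here $\ast$ is Dirichlet convolution, and the constant function $1$ counts as a primitive character.

\begin{thm}\label{CLASS}
Let $f:\mb N\to\mb C$ be multiplicative and non-degenerate.

\noindent i) Let $1<p<\infty$, $p\ne2$. Then $f$ is a multiplier of $H^p$ if, and only if, there are a primitive character $\chi$ and $t\in\mb R$ such that
\begin{equation}\label{COND}
\sum_\ell\ \sup_{k\ge1}|f(\ell^k)-\chi(\ell^k)\ell^{ikt}|<\infty.
\end{equation}

\noindent ii) Let $0<p\le1$. Then $f$ is a multiplier of $H^p$ if, and only if, $f=(\chi n^{it})\ast g$ for a primitive character $\chi$, some $t\in\mb R$, and a function $g$ with
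$$\sum_{d\ge1}|g(d)|^pd^{1-p}<\infty.$$

\noindent iii) The function $f$ is a multiplier of $H^\infty$ if, and only if, $f=\chi\ast g$ with $\chi$ primitive and $\sum_d|g(d)|<\infty$.
\end{thm}

Theorem \ref{CLASS} rests on an exact formula for the norm. We say that a bounded multiplicative function $f$ is \emph{pretentious} if there are a primitive character $\chi$, of conductor $q$ say, and $t\in\mb R$ such that
\begin{equation}\label{PRET}
\sum_\ell\frac{|1-\Re F(\ell)|}{\ell}<\infty,\qquad\text{where } F(n):=f(n)\overline{\chi(n)}n^{-it}.
\end{equation}
Write $\chi=\prod_\ell\chi_\ell$, where $\chi_\ell$ has conductor $\ell^{v_\ell(q)}$, and let $\chi^{(\ell)}$ be the product of the factors other than $\chi_\ell$. The \emph{local factor} of $f$ at $\ell$ is the multiplicative function
$$f_\ell(\ell^vu):=f(\ell^v)\overline{\chi^{(\ell)}(\ell^v)}\ell^{-ivt}\chi_\ell(u)\qquad(v\ge0,\ \ell\nmid u).$$
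For $\ell\nmid q$ this reads $f_\ell(n)=F(\ell^{v_\ell(n)})$. Comparing values at prime powers gives
\begin{equation}\label{FACTOR}
f(n)=n^{it}\prod_\ell f_\ell(n).
\end{equation}

\begin{thm}\label{PRODUCT}
Let $0<p\le\infty$, and let $f$ be a bounded multiplicative function satisfying \eqref{PRET}. Then
$$\Np(f)=\Np(n^{it})\prod_\ell\Np(f_\ell).$$
All factors are at least $1$, and both sides may be infinite.
\end{thm}

Local-to-global formulae for \emph{mean values} of pretentious functions were proved by Klurman \cite{Klu}, and for systems of linear forms by Klurman and Mangerel \cite{KM}. We use their device of showing, by the Tur\'an--Kubilius method, that the large primes contribute an almost constant factor along several linear forms at once. Here it allows us to find the tensor product of the local factors inside $f$, with no loss in norm.

\begin{rem}\label{EXAMPLES}
By Theorem \ref{CLASS}, none of $\lambda$, $\mu$, $\mu^2$ and $\varphi(n)/n$ is a multiplier of $H^p$ for any $p\ne2$. Nevertheless, the identity $\varphi(n)/n=\sum_{d|n}\mu(d)/d$ shows that for every $p>1$ the sum $\sum_{n\le x}\frac{\varphi(n)}{n}e(n\theta)$ has $L^p$ norm $O_p(x^{1-1/p})$, just as the Dirichlet kernel does.
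\end{rem}

\begin{rem}
Non-degeneracy cannot be dropped. For $1<p<\infty$ the functions $n^{-\delta}$ with $\delta>0$, the indicator function of the powers of $2$, and all summable multiplicative functions are multipliers. We do not classify the degenerate multipliers.
\end{rem}

The functions to which Theorem \ref{PRODUCT} does not apply are handled by the following result.

\begin{prop}\label{NONPRET}
Let $0<p<\infty$, $p\ne2$. Every non-degenerate multiplicative multiplier of $H^p$ is pretentious.
\end{prop}

When $|f|$ has positive mean value this follows from known bounds for exponential sums. When it does not, we use cubes of primes.

\subsection{Application: Changes of Sign and Complemented Subspaces}
For a set $S$ of primes, put $\lambda_S(n):=\prod_{\ell\in S}(-1)^{v_\ell(n)}$. Theorem \ref{PRODUCT} and Burkholder's sharp martingale inequality \cite{Bu2} give the exact cost of changing the signs of Fourier coefficients according to $\lambda_S$.

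\begin{cor}\label{SIGNS}
Let $1<p<\infty$ and $p^\ast:=\max\{p,p/(p-1)\}$. For every finite set $S$ of primes, $\Np(\lambda_S)=(p^\ast-1)^{|S|}$.
\end{cor}

For $E\subseteq\mb N$, let $L^p_E$ be the closed span in $L^p(\mb T)$ of the functions $e(n\theta)$ with $n\in E$.

\begin{cor}\label{COMPL}
Let $1<p<\infty$, $p\neq2$. Suppose that $1_E$ is multiplicative and that $E$ contains a set of primes of positive upper relative density. Then $L^p_E$ is complemented in $L^p(\mb T)$ if, and only if, $E$ contains every power of every sufficiently large prime.
\end{cor}

In particular, $L_E^p$ is not complemented when $E$ is the set of $k$-free numbers, for any $k\ge2$, or the set of sums of two squares.

\subsection{Application: Measures with Multiplicative Fourier Coefficients}
Part iii) of Theorem \ref{CLASS} rules out singular continuous measures.

\begin{cor}\label{MEASURE}
Let $\nu$ be a finite complex measure on $\mb T$. If $n\mapsto\int e(n\theta)\,d\nu(\theta)$ is a non-degenerate multiplicative function on $\mb N$, then the singular part of $\nu$ is carried by $\mb Q/\mb Z$.
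\end{cor}

\section{Auxiliary Results}
If $G$ is multiplicative and $|G|\le B$, then $\prod_\ell\max\{1,|G(\ell)|\}\le B$. We will repeatedly use the consequence
\begin{equation}\label{EXCESS}
\sum_\ell\max\{0,|G(\ell)|-1\}<\infty.
\end{equation}

\subsection{Technical Results for Theorem \ref{PRODUCT}}
Our first lemma is a form of de Leeuw's restriction principle \cite{dL}.

\begin{lem}\label{RESTRICT}
Let $0<p\le\infty$, let $J\subset\mb Z^d$ be finite, and let $b\in\mb Z$ and $\mbf D\in\mb Z^d$ satisfy $b+\mbf j\cdot\mbf D\ge1$ for all $\mbf j\in J$. Given coefficients $c_{\mbf j}$, define functions on $\mb T^d$ by
$$P(\mbf x):=\sum_{\mbf j\in J}c_{\mbf j}e(\mbf j\cdot\mbf x),\qquad \widetilde P(\mbf x):=\sum_{\mbf j\in J}m(b+\mbf j\cdot\mbf D)c_{\mbf j}e(\mbf j\cdot\mbf x).$$
Then $\|\widetilde P\|_p\le\Np(m)\|P\|_p$.
\end{lem}
\begin{proof}
For fixed $\mbf x$, the function $\theta\mapsto e(b\theta)P(\mbf x+\theta\mbf D)$ is an analytic polynomial, and $T_m$ sends it to $e(b\theta)\widetilde P(\mbf x+\theta\mbf D)$. Apply the definition of $\Np(m)$, take $p$th powers and integrate over $\mbf x$. For $p=\infty$, take the supremum over $\mbf x$ instead.
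\end{proof}

The next lemma is a variant of the concentration estimates in \cite{Klu} and \cite[Section 2]{KM}. We need it in progressions, and without the assumption $|G|\le1$, so we give the proof. For a multiplicative function $G$, write $G^{(y)}(n):=\prod_{\ell>y}G(\ell^{v_\ell(n)})$.

\begin{lem}\label{CONC}
Let $G$ be a bounded multiplicative function such that $\sum_\ell|1-\Re G(\ell)|/\ell<\infty$, and let $\e>0$. For all sufficiently large $y$ there are numbers $\omega(x)$ of modulus $1$ with the following property. If $Q\ge1$ has no prime factor exceeding $y$, and $b\ge0$, then
$$\limsup_{x\to\infty}\frac1x\sum_{a\le x}|G^{(y)}(Qa+b)-\omega(x)|\le\e.$$
\end{lem}
\begin{proof}
Let $B:=\sup|G|$, and write $G(\ell)=r_\ell e^{i\phi_\ell}$ with $r_\ell\ge0$ and $|\phi_\ell|\le\pi$. If $r_\ell\le1$ then $1-r_\ell+\phi_\ell^2\ll1-\Re G(\ell)$. If $r_\ell>1$ then $\phi_\ell^2\ll|1-\Re G(\ell)|+r_\ell-1$. By \eqref{EXCESS}, therefore,
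$$\delta(y):=\sum_{\ell>y}\frac{|1-r_\ell|+\phi_\ell^2}{\ell}\to0\qquad(y\to\infty).$$

Put $n=Qa+b$ and $X:=Qx+b$. If all prime factors of $d$ exceed $y$, then $d\mid n$ for $x/d+O(1)$ values of $a\le x$. Hence at most $x/y+O(\sqrt X)$ values of $a$ have $\ell^2\mid n$ for some $\ell>y$. For the remaining $a$, telescoping gives
$$|G^{(y)}(n)-e^{ih(n)}|\le B\sum_{\ell|n,\ \ell>y}|1-r_\ell|,\qquad h(n):=\sum_{\ell|n,\ \ell>y}\phi_\ell.$$
The mean of the upper bound is at most $B\delta(y)+O_B(\pi(X)/x)=B\delta(y)+o(1)$.

Write $h=h_1+h_2$, where $h_1$ comes from the primes $\ell\le x^{1/3}$. The mean of $|h_2|$ is at most
$$\sum_{x^{1/3}<\ell\le X}\frac{|\phi_\ell|}{\ell}+o(1)\ll\delta(x^{1/3})^{1/2}+o(1)=o(1),$$
by Cauchy--Schwarz and Mertens' theorem. Put $A(x):=\sum_{y<\ell\le x^{1/3}}\phi_\ell/\ell$. On expanding the square, we find that the mean of $|h_1-A(x)|^2$ is at most $\delta(y)+O(x^{-1/3})$. With $\omega(x):=e^{iA(x)}$, the upper limit in the statement is thus $O_B(1/y+\delta(y)+\delta(y)^{1/2})$.
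\end{proof}

\subsection{Technical Results for Proposition \ref{NONPRET}}
When $p\ne2$, altering one of three consecutive coefficients increases the norm of a suitable polynomial. Perturbations of this kind are used by Brevig, Ortega-Cerd\`a and Seip \cite{BOS} to study contractive projections.

\begin{lem}\label{THREE}
Let $0<p<\infty$, $p\ne2$, and let $B\ge1$. There are $c>0$ and a polynomial $P_0(\theta)=e(\theta)+\eta e(2\theta)$ such that, for each $z\in\mb C$ with $|z|\le B$, some $s\in\mb C$ satisfies
$$\|(1+z)s+P_0\|_p\ge(1+c|z|)\|s+P_0\|_p.$$
\end{lem}
\begin{proof}
For small $\eta>0$ we have $|P_0|^{p-2}=1+(p-2)\eta\cos2\pi\theta+O(\eta^2)$, so that
$$\int_{\mb T}|P_0|^{p-2}\overline{P_0}=\tfrac12(p-2)\eta+O(\eta^2).$$
Fix $\eta<1$ for which this is non-zero. As $P_0$ has no zeros, $\Phi(s):=\log\|s+P_0\|_p$ is smooth near $s=0$. Its differential at $0$ is $s\mapsto\Re(\beta s)$, where $\beta:=\|P_0\|_p^{-p}\int|P_0|^{p-2}\overline{P_0}\ne0$. Choose $r>0$ such that the differential stays within $|\beta|/2$ of this one on the disc $|s|\le r$. Take $|s|=r/(B+1)$ with $\beta zs\ge0$. The segment from $s$ to $(1+z)s$ lies in the disc, so $\Phi((1+z)s)-\Phi(s)\ge|\beta zs|/2$.
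\end{proof}

We also quote two deep results. The first combines Hal\'asz' theorem with the estimates of Daboussi and Delange \cite{DD} and of Montgomery and Vaughan \cite{MV}; see also \cite[Section 2]{FH}.

\begin{thm}\label{DAB}
If $g$ is multiplicative, $|g|\le1$, and $g$ is not pretentious, then $\sup_\theta|\sum_{n\le x}g(n)e(n\theta)|=o(x)$.
\end{thm}

\begin{thm}[\cite{GT1,GT2,GTZ}]\label{GTZ}
Let $L_1,\dots,L_r$ be distinct integral linear forms in $d$ variables, each with first coefficient $1$. Let $\Omega\subset\mb R^d$ be a compact convex set with non-empty interior on which all $L_i$ are positive. Let $\mc C(x)$ be the set of $\mbf n\in x\Omega\cap\mb Z^d$ for which every $L_i(\mbf n)$ is prime. Then $|\mc C(x)|\asymp x^d/(\log x)^r$ for large $x$. For each fixed $Q$, the elements of $\mc C(x)$ become equidistributed, as $x\to\infty$, among the classes $\mbf n\bmod Q$ for which every $L_i(\mbf n)$ is coprime to $Q$.
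\end{thm}

This is the asymptotic formula for linear equations in primes, applied to the forms $L_i(Q\mbf n+\mbf b)$. Their singular series is the same for all admissible $\mbf b$, and it is positive because $L_i(1,0,\dots,0)=1$.

Finally, given a smooth function $W\ge0$ with compact support in $(0,\infty)$, put $K_N(\theta):=\sum_nW(n/N)e(n\theta)$. Poisson summation gives $K_N(\theta)\ll_AN(1+N|\theta|)^{-A}$ for $|\theta|\le1/2$ and every $A$. Hence
\begin{equation}\label{KERNEL}
\|K_N\|_p^p\ll N^{p-1}\qquad(0<p<\infty).
\end{equation}

\subsection{Technical Results for Theorem \ref{CLASS}}
The sequence $n^{it}$ is a multiplier of $H^p$ for all $0<p<\infty$. For $p>1$ this is a case of the Marcinkiewicz multiplier theorem, and for $p\le1$ a case of its extension to Hardy spaces \cite{St1}.

To treat the other local factors, fix $\ell$, and let $E_v$ be the average over translations by multiples of $\ell^{-v}$. It retains the frequencies divisible by $\ell^v$, so $\Delta_v:=E_v-E_{v+1}$ retains those of valuation $v$. If $\theta=\sum_{u\ge1}x_u\ell^{-u}$ in base $\ell$, then $E_v$ is the conditional expectation given $x_{v+1},x_{v+2},\dots$. For $1<p<\infty$ and trigonometric polynomials $P$ of mean zero, Burkholder's inequality \cite{Bu1} states that
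\begin{equation}\label{BURK}
\|P\|_p\asymp_p\Big\|\Big(\sum_v|\Delta_vP|^2\Big)^{1/2}\Big\|_p.
\end{equation}
In the same range, Stein's inequality \cite[Chapter IV]{St2} states that for any functions $g_v$,
\begin{equation}\label{STEIN}
\Big\|\Big(\sum_v|E_vg_v|^2\Big)^{1/2}\Big\|_p\ll_p\Big\|\Big(\sum_v|g_v|^2\Big)^{1/2}\Big\|_p.
\end{equation}
The constants do not depend on $\ell$.

\begin{lem}\label{LOCAL}
Let $f$ be multiplicative with $|f|\le B$, and suppose that \eqref{PRET} holds. For $\ell\nmid q$ put $\delta_\ell:=\sup_{k\ge1}|F(\ell^k)-1|$.

\noindent a) If $0<p<\infty$, $p\ne2$ and $\ell\nmid2q$, then $\Np(f_\ell)\ge1+c\delta_\ell$, where $c=c(p,B)>0$.

\noindent b) If $1<p<\infty$, then $\Np(f_\ell)\le1+O_p(\delta_\ell)$ for $\ell\nmid q$, and $\Np(f_\ell)<\infty$ for $\ell\mid q$.
\end{lem}
\begin{proof}
a) At $\ell^k,\ell^k+1,\ell^k+2$ the function $f_\ell$ takes the values $F(\ell^k),1,1$. Apply Lemma \ref{THREE}, with $B+1$ in place of $B$, to $z=F(\ell^k)-1$, and test on $e(\ell^k\theta)(s+P_0(\theta))$.

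b) Write $T:=T_{f_\ell}$. If $\ell\nmid q$ then $|\Delta_v(TP-P)|\le\delta_\ell|\Delta_vP|$, and \eqref{BURK} gives the claim. Now let $a:=v_\ell(q)\ge1$. The projection onto the frequencies $n\equiv u\ell^v\pmod{\ell^{v+a}}$ is
$$R_{v,u}g(\theta)=e(u\ell^v\theta)\,E_{v+a}\big(e(-u\ell^v\,\cdot)g\big)(\theta),$$
so $|R_{v,u}g|\le E_{v+a}|g|$. Since
$$\Delta_vTP=f_\ell(\ell^v)\sum_{u\bmod\ell^a}\chi_\ell(u)R_{v,u}\Delta_vP,$$
we have $|\Delta_vTP|\le B\ell^aE_{v+a}|\Delta_vP|$. The claim follows from \eqref{BURK} and \eqref{STEIN}.
\end{proof}

\section{Proof of Theorem \ref{PRODUCT}}
Each factor in \eqref{FACTOR} equals $1$ at $n=1$, and so has norm at least $1$. Only finitely many factors differ from $1$ on the frequencies of a given polynomial. Submultiplicativity therefore gives $\Np(f)\le\Np(n^{it})\prod_\ell\Np(f_\ell)$.

For the reverse inequality, let $S$ be a finite set of primes containing those that divide $q$. Put $V:=S\cup\{\infty\}$ and $f_\infty(n):=n^{it}$. For each $v\in V$ fix a non-zero analytic polynomial $P_v$, and let $H$ be an integer bounding all their frequencies. Choose $K\ge1$ so large that
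\begin{equation}\label{LOCCONST}
f_\ell(n)=f_\ell(j)\quad\text{whenever }\ell\in S,\ 1\le j\le H\text{ and }n\equiv j\ (\mathrm{mod}\ \ell^K).
\end{equation}

Let $\e>0$. Take $y$ exceeding $H$ and all elements of $S$, and large enough for Lemma \ref{CONC} to hold with $G=F$. Put $Q:=\prod_{\ell\le y}\ell^K$. By the Chinese Remainder Theorem there are positive integers $D_\ell$, for $\ell\in S$, with
$$D_\ell\equiv1\pmod{\ell^K},\qquad D_\ell\equiv0\pmod{Q/\ell^K}.$$
There is also a positive integer $b$ which is $0$ modulo $\ell^K$ for $\ell\in S$, and $1$ modulo $\ell^K$ for the other primes $\ell\le y$. For $\mbf j\in J:=\{1,\dots,H\}^V$, consider the linear form
$$n_{\mbf j}(a):=b+j_\infty Qa+\sum_{\ell\in S}j_\ell D_\ell.$$
By \eqref{LOCCONST}, $f_\ell(n_{\mbf j}(a))=f_\ell(j_\ell)$ for $\ell\in S$. For the other primes $\ell\le y$ we have $f_\ell(n_{\mbf j}(a))=1$. Thus \eqref{FACTOR} becomes
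$$f(n_{\mbf j}(a))=n_{\mbf j}(a)^{it}\,F^{(y)}(n_{\mbf j}(a))\prod_{\ell\in S}f_\ell(j_\ell).$$

No prime factor of $j_\infty Q$ exceeds $y$, so Lemma \ref{CONC} applies to each form, with the same $\omega(x)$. Hence for all large $x$ there is $a\in(x/2,x]$ such that
$$\sum_{\mbf j\in J}|F^{(y)}(n_{\mbf j}(a))-\omega(x)|\le3|J|\e.$$
Moreover, $n_{\mbf j}(a)^{it}=(Qa)^{it}j_\infty^{it}+o(1)$ as $x\to\infty$. For a suitable $a$ and some $\zeta$ of modulus $1$, we therefore have
$$f(n_{\mbf j}(a))=\zeta\prod_{v\in V}f_v(j_v)+O(\e)\qquad(\mbf j\in J),$$
where the implied constant depends only on $f$, $S$ and $H$.

Now apply Lemma \ref{RESTRICT} with $\mbf D=(Qa,(D_\ell)_{\ell\in S})$ and $P(\mbf x)=\prod_{v\in V}P_v(x_v)$. Uniformly in $\mbf x$,
$$\widetilde P(\mbf x)=\zeta\prod_{v\in V}T_{f_v}P_v(x_v)+O(\e).$$
Letting $\e\to0$ and using Fubini's theorem, we obtain
$$\prod_{v\in V}\|T_{f_v}P_v\|_p\le\Np(f)\prod_{v\in V}\|P_v\|_p.$$
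The theorem follows on taking suprema over the $P_v$, and then over $S$. \qed

\section{Proof of Proposition \ref{NONPRET}}
Let $f$ be a non-degenerate multiplicative multiplier of $H^p$, and put $B:=\sup|f|<\infty$. We first show that $|f(\ell)|$ is usually close to $1$.

\begin{lem}\label{MODULUS}
We have $\sum_\ell\big|1-|f(\ell)|\big|/\ell<\infty$.
\end{lem}
\begin{proof}
Suppose not. By \eqref{EXCESS},
\begin{equation}\label{DIVERGE}
\sum_{\ell:\ |f(\ell)|\le1}\frac{1-|f(\ell)|}{\ell}=\infty.
\end{equation}
As $f$ is bounded and non-degenerate, there is $c_0>0$ such that the primes with $|f(\ell)|\ge c_0$ have positive upper relative density. By compactness, there is $w\ne0$ such that for every $\e>0$ the same holds for
$$\mc A:=\{\ell:|f(\ell)-w|<\e\}.$$

Fix $k\ge1$ and $\e>0$. Put $J:=\{0,1,2\}^k$ and $J_0:=\{1,2\}^k$. For $\mbf j\in J$ and $\mbf n=(n_0,\dots,n_k)$, let
$$L_{\mbf j}(\mbf n):=n_0+j_1n_1+\dots+j_kn_k.$$
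We will find $\mbf n\in\mb Z^{k+1}$ for which all $L_{\mbf j}(\mbf n)$ are positive and
\begin{equation}\label{PATTERN}
|f(L_{\mbf j}(\mbf n))-w1_{J_0}(\mbf j)|<\e\qquad(\mbf j\in J).
\end{equation}

Put $\rho:=1/(2k)$, and let $\Omega$ be the set of $\mbf n\in\mb R^{k+1}$ with $1\le L_{\mbf j}(\mbf n)\le1+\rho$ for all $\mbf j\in J_0$. On $x\Omega$ we have $|n_i|\le\rho x$ for $i\ge1$, so that $L_{\mbf j}(\mbf n)\ge x/2$ for all $\mbf j\in J$. Let $\mc C(x)$ be the set in Theorem \ref{GTZ} for the forms indexed by $J_0$.

Along an unbounded sequence of $x$, the set $\mc A_x:=\mc A\cap[x,(1+\rho)x]$ has $\gg x/\log x$ elements. Let $C_i$ count the $(a,n_1,\dots,n_i)\in\mb Z^{i+1}$ such that $a+\sum_{u\in U}n_u\in\mc A_x$ for all $U\subseteq\{1,\dots,i\}$. Then $C_0=|\mc A_x|$, and Cauchy--Schwarz gives $C_{i+1}\ge C_i^2/(2x+1)^i$. Hence $C_k\gg x^{k+1}/(\log x)^{2^k}$. Putting $a=n_0+\dots+n_k$ and using Theorem \ref{GTZ}, we find $\delta>0$ such that, along our sequence, a proportion at least $\delta$ of the $\mbf n\in\mc C(x)$ satisfy \eqref{PATTERN} for all $\mbf j\in J_0$.

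Next, let $\mc P$ be a finite set of primes $\ell>2^{k+2}$ with $|f(\ell)|\le1$, and put $Q:=\prod_{\ell\in\mc P}\ell^2$. Fix $\mbf j\in J\setminus J_0$. By multiplicativity,
\begin{equation}\label{MAJOR}
|f(L_{\mbf j}(\mbf n))|\le B\prod_{\ell\in\mc P,\ \ell\|L_{\mbf j}(\mbf n)}|f(\ell)|,
\end{equation}
and the right side depends only on $\mbf n\bmod Q$. Choose $\mbf n\bmod Q$ uniformly among the classes for which all forms indexed by $J_0$ are coprime to $Q$. The events $\ell\,\|\,L_{\mbf j}(\mbf n)$, for $\ell\in\mc P$, are independent. Modulo $\ell$, the form $L_{\mbf j}$ is not proportional to any form indexed by $J_0$, so each event has probability at least
$$\frac1\ell\Big(1-\frac1\ell\Big)\Big(1-\frac{2^k}\ell\Big)\ge\frac1{2\ell}.$$
Theorem \ref{GTZ} and \eqref{MAJOR} now give
$$\limsup_{x\to\infty}\frac1{|\mc C(x)|}\sum_{\mbf n\in\mc C(x)}\ \sum_{\mbf j\in J\setminus J_0}|f(L_{\mbf j}(\mbf n))|\le3^kB\prod_{\ell\in\mc P}\Big(1-\frac{1-|f(\ell)|}{2\ell}\Big).$$
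Since $\delta$ does not depend on $\mc P$, \eqref{DIVERGE} allows us to make the right side less than $\delta\e$. By Markov's inequality, some $\mbf n$ then satisfies all of \eqref{PATTERN}.

Take $c$, $P_0$ and $s$ from Lemma \ref{THREE} with $z=-1$. Apply Lemma \ref{RESTRICT} with $b=n_0$, $\mbf D=(n_1,\dots,n_k)$ and $P(\mbf x)=\prod_{i\le k}(s+P_0(x_i))$. By \eqref{PATTERN}, $\widetilde P(\mbf x)=w\prod_{i\le k}P_0(x_i)+O_{k,p}(\e)$. Letting $\e\to0$, we get
$$\Np(f)\ge|w|\Big(\frac{\|P_0\|_p}{\|s+P_0\|_p}\Big)^k\ge|w|(1+c)^k.$$
As $k$ is arbitrary, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{NONPRET}]
By Lemma \ref{MODULUS}, we may apply Lemma \ref{CONC} to $G=|f|$, with $\e=1/2$, $Q=\prod_{\ell\le y}\ell$ and $b=1$. It shows that $|f(Qa+1)|$ has lower mean at least $1/2$, so $\sum_{n\le N}|f(n)|^2\gg N$. As $f$ is bounded, we can fix a weight $0\le W\le1$ in the definition of $K_N$ such that, for all large $N$,
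\begin{equation}\label{ENERGY}
\sum_nW(n/N)^2|f(n)|^2\gg N.
\end{equation}

Suppose that $f$ is not pretentious. Let $g$ be the completely multiplicative function with $g(\ell)=f(\ell)/\max\{1,|f(\ell)|\}$. By \eqref{EXCESS}, $\sum_\ell|f(\ell)-g(\ell)|<\infty$, so $g$ is not pretentious either. We have $f=g\ast h$, where $h$ is multiplicative and $h(\ell^k)=f(\ell^k)-g(\ell)f(\ell^{k-1})$. Thus $\sum_d|h(d)|/d<\infty$. By dominated convergence, the conclusion of Theorem \ref{DAB} passes from $g$ to $f$. Partial summation then gives $\|T_fK_N\|_\infty=o(N)$.

If $p<2$, then \eqref{KERNEL} and \eqref{ENERGY} yield the contradiction
$$N\ll\|T_fK_N\|_2^2\le\|T_fK_N\|_\infty^{2-p}\,\Np(f)^p\|K_N\|_p^p=o(N).$$
If $p>2$, put $P:=T_{\overline f}K_N$. Then $\|P\|_p^p\le\|P\|_\infty^{p-2}\|P\|_2^2=o(N^{p-1})$. On the other hand, $T_fP$ has frequencies $O(N)$ and non-negative coefficients, whose sum is $\gg N$ by \eqref{ENERGY}. So $|T_fP|\gg N$ on an interval of length $\gg1/N$, and $\|T_fP\|_p^p\gg N^{p-1}$. This is again a contradiction.
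\end{proof}

\section{Proof of Theorem \ref{CLASS}}
We first note that \eqref{COND} is necessary for every $0<p<\infty$ with $p\ne2$. Indeed, if $\Np(f)<\infty$ then $f$ is pretentious by Proposition \ref{NONPRET}. Theorem \ref{PRODUCT} and Lemma \ref{LOCAL} a) give
$$\prod_{\ell\nmid2q}(1+c\delta_\ell)\le\Np(f).$$
Thus $\sum_{\ell\nmid 2q}\delta_\ell<\infty$. The finitely many other terms of \eqref{COND} are finite because $f$ is bounded.

\subsection{The Range $1<p<\infty$}
It remains to show sufficiency. If \eqref{COND} holds then $f$ is bounded and pretentious. By Lemma \ref{LOCAL} b), $\prod_\ell\Np(f_\ell)<\infty$. Since $\Np(n^{it})<\infty$, Theorem \ref{PRODUCT} completes the proof of i).

\subsection{The Range $0<p\le1$}
For $d\ge1$, let $\psi_d(n):=\chi(n/d)$ if $d\mid n$, and $\psi_d(n):=0$ otherwise. This sequence has period $dq$, and $|\psi_d|$ has mean at most $1/d$. Hence
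\begin{equation}\label{ATOMS}
\psi_d(n)=\sum_{a\bmod dq}c_{d,a}\,e\Big(\frac{an}{dq}\Big),\qquad|c_{d,a}|\le\frac1d.
\end{equation}
So $T_{\psi_d}$ is a combination of $dq$ translations, and $\Np(\psi_d)^p\le qd^{1-p}$. If $f=(\chi n^{it})\ast g$ then $f(n)=n^{it}\sum_dg(d)d^{-it}\psi_d(n)$, and therefore
$$\Np(f)^p\le q\,\Np(n^{it})^p\sum_d|g(d)|^pd^{1-p}.$$
This proves sufficiency.

Conversely, let $\Np(f)<\infty$, and take $\chi$ and $t$ from \eqref{COND}. Then $f_0(n):=f(n)n^{-it}$ is a multiplier as well. Write $f_0=\chi\ast g_0$, so that $g_0$ is multiplicative and
$$g_0(\ell^k)=f_0(\ell^k)-\chi(\ell)f_0(\ell^{k-1}).$$
These values are bounded, and $\sum_\ell|g_0(\ell)|<\infty$ by \eqref{COND}. Hence $\sum_n\tau(n)|g_0(n)|/n<\infty$, where $\tau$ is the divisor function. In particular, for rational $\alpha$ the limit
$$M(\alpha):=\lim_{x\to\infty}\frac1x\sum_{n\le x}f_0(n)e(n\alpha)$$
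exists, and may be computed term by term from $f_0=\sum_d g_0(d)\psi_d$.

We claim that
\begin{equation}\label{BOHR}
\sum_{\alpha\in\mb Q/\mb Z}|M(\alpha)|^p<\infty;
\end{equation}
compare Oberlin's description \cite{Ob} of the multipliers of $L^p$ for $p<1$. Fix $W\not\equiv0$ and put $\check W(u):=\int W(s)e(su)\,ds$. By partial summation, for each $\alpha$ and $u$,
$$N^{-1}T_{f_0}K_N(\alpha+u/N)\to M(\alpha)\check W(u)\qquad(N\to\infty).$$
For any finite set $\mc F\subset\mb Q/\mb Z$, the intervals $[\alpha-1/N,\alpha+1/N]$ with $\alpha\in\mc F$ are disjoint once $N$ is large. Fatou's lemma and \eqref{KERNEL} give
$$\sum_{\alpha\in\mc F}|M(\alpha)|^p\int_{-1}^1|\check W(u)|^p\,du\le\liminf_{N\to\infty}N^{1-p}\|T_{f_0}K_N\|_p^p\ll1,$$
uniformly in $\mc F$. This proves \eqref{BOHR}.

Let $\mc G$ be the Gauss sum of $\chi$, so that $|\mc G|=\sqrt q$. As $\chi$ is primitive, the mean of $\chi(n)e(n\beta)$ equals $\overline{\chi(b)}\mc G/q$ if $\beta=b/q$ with $b\in\mb Z$, and is zero otherwise. For $(a,qs)=1$ it follows that
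$$M\Big(\frac a{qs}\Big)=\frac{\overline{\chi(a)}\mc G}{q}\,\gamma(s),\qquad\gamma(s):=\sum_{u\ge1}\overline{\chi(u)}\,\frac{g_0(su)}{su}.$$
Since $\varphi(qs)\ge\varphi(s)$, \eqref{BOHR} shows that $\sum_s\varphi(s)|\gamma(s)|^p<\infty$. M\"obius inversion, justified by the convergence of $\sum\tau(n)|g_0(n)|/n$, gives
$$\frac{g_0(s)}s=\sum_{u\ge1}\mu(u)\overline{\chi(u)}\gamma(su).$$
As $p\le1$, we deduce that
$$\sum_{\ell}\sum_{k\ge1}|g_0(\ell^k)|^p\ell^{k(1-p)}\le\sum_n|\gamma(n)|^p\sum_{\ell^k|n,\ k\ge1}\ell^k.$$
The inner sum is at most $4\sum_{\ell^k\|n}\varphi(\ell^k)\le8\varphi(n)$, so the right side is finite. By multiplicativity, $\sum_d|g_0(d)|^pd^{1-p}<\infty$. Taking $g(d):=g_0(d)d^{it}$ proves ii).

\subsection{The Case $p=\infty$}
If $\mc N_\infty(m)<\infty$, the Hahn--Banach theorem, applied to $P\mapsto T_mP(0)$, gives a finite measure $\nu$ with $m(n)=\int e(n\theta)\,d\nu(\theta)$ for $n\ge1$. Conversely, for such $m$ we have $T_mP(\theta)=\int P(\theta+\alpha)\,d\nu(\alpha)$, so $m$ is a multiplier of $H^p$ for all $1\le p\le\infty$.

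By \eqref{ATOMS}, $\psi_d$ corresponds to a measure $\nu_d$ on $\mb Q/\mb Z$ of total variation at most $q$. This gives sufficiency in iii). If $\mc N_\infty(f)<\infty$ then $\mc N_1(f)<\infty$. So \eqref{COND} holds, and $f=(\chi n^{it})\ast g$ with $\sum_d|g(d)|<\infty$. By Theorem \ref{PRODUCT}, $\mc N_\infty(n^{it})<\infty$. The Ces\`aro means of the coefficients of a finite measure converge, whereas $x^{-1}\sum_{n\le x}n^{it}=x^{it}/(1+it)+o(1)$. Hence $t=0$. \qed

\begin{proof}[Proof of Corollary \ref{COMPLETE}]
A completely multiplicative function is bounded if, and only if, $|f|\le1$. If $|z|\le1$ and $z\ne1$, the Ces\`aro means of $z^k$ tend to $0$, so $\sup_k|z^k-1|\ge1$. Taking $z=F(\ell)$, we see that \eqref{COND} holds precisely when $|f|\le1$ and $F(\ell)=1$ for all but finitely many $\ell$.
\end{proof}

\section{Changes of Sign, Projections and Measures}
\begin{proof}[Proof of Corollary \ref{SIGNS}]
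By Theorem \ref{PRODUCT}, it suffices to treat $S=\{\ell\}$. Let $T:=\sum_{v\ge0}(-1)^v\Delta_v$, acting on functions of mean zero. If $0<|j|<\ell^K$ then $v_\ell(\ell^K+j)=v_\ell(j)$. Multiplying a trigonometric polynomial by $e(\ell^K\theta)$, with $K$ large, therefore shows that $\Np(\lambda_{\{\ell\}})$ is the norm of $T$ on the mean-zero functions in $L^p(\mb T)$.

Burkholder's theorem (\cite{Bu2}; see \cite[Chapter 4]{HNVW} for this form) states that
$$\Big\|\sum_{i\le r}\sigma_id_i\Big\|_p\le(p^\ast-1)\Big\|\sum_{i\le r}d_i\Big\|_p$$
for all signs $\sigma_i$ and all complex martingale differences $d_i$. It also states that the constant is optimal among differences $d_i=\xi_ih_i(\xi_1,\dots,\xi_{i-1})$, where the $\xi_i$ are independent symmetric signs. The inequality gives $\|T\|\le p^\ast-1$.

For the lower bound, fix $r$, the $\sigma_i$ and the $h_i$. Choose sets $I_1,\dots,I_r$, each of $R$ digit positions, such that every element of $I_i$ exceeds every element of $I_{i+1}$, and $(-1)^{u-1}=\sigma_i$ for all $u\in I_i$. In terms of the base $\ell$ digits $x_u$ of $\theta$, put
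$$\xi_i:=\prod_{u\in I_i}(-1)^{x_u},\qquad d_i:=\Big(\xi_i-\int_{\mb T}\xi_i\Big)h_i(\xi_1,\dots,\xi_{i-1}).$$
Suppose that $v+1\notin I_i$. Either $d_i$ does not depend on $x_{v+1}$, or all of $I_i$ lies in $[1,v]$ and $E_vd_i=0$. In both cases $\Delta_vd_i=0$. Hence $Td_i=\sigma_id_i$. The $\xi_i$ are independent and have means of size at most $\ell^{-R}$. Letting $R\to\infty$, we obtain $\|T\|\ge p^\ast-1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{COMPL}]
Averaging a bounded projection over translations, as in Rudin \cite{Ru}, shows that $L_E^p$ is complemented if, and only if, $1_E$ is a Fourier multiplier of $L^p(\mb T)$. By Theorem \ref{CLASS} i), this is equivalent to \eqref{COND} for $f=1_E$. If \eqref{COND} holds, its terms are less than $1$ for all large $\ell$, which forces $1_E(\ell^k)=1$ for all $k$. Conversely, that property gives \eqref{COND} with $\chi=1$ and $t=0$.
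\end{proof}

\begin{proof}[Proof of Corollary \ref{MEASURE}]
By Theorem \ref{CLASS} iii), the coefficient sequence of $\nu$ is $\chi\ast g$ with $\sum_d|g(d)|<\infty$. The measure $\nu':=\sum_dg(d)\nu_d$ is finite and is carried by $\mb Q/\mb Z$. The difference $\nu-\nu'$ annihilates $e(n\theta)$ for all $n\ge1$, so it is absolutely continuous by the theorem of F.~and M.~Riesz.
\end{proof}

\end{document}
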